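\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}

\title[Small noise and long time at once]{Small noise and long time at
once:\\ a short proof of level three large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertini, Gabrielli and Landim proved that the empirical process of a
confined diffusion with noise $\epsilon$, observed up to time $T$,
satisfies a large deviation principle with speed $T/\epsilon$ when the
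limits $\epsilon\to0$ and $T\to\infty$ are taken one after the other, in
either order. We give a single short proof for both orders, which relies
on no earlier large deviation theorem. Under the same assumptions, it
also covers the simultaneous limit, with no relation between $\epsilon$
and $T$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $\xi$ be the diffusion on $\bb R^n$ that solves
\begin{equation}
\label{sde}
d\xi_t=b(\xi_t)\,dt+\sqrt{2\epsilon}\,\sigma(\xi_t)\,dw_t,
\qquad \xi_0=x,
\end{equation}
where $w$ is a Brownian motion, the drift $b$ is confining, and $\sigma$
is non-degenerate. The time averages of $\xi$ over $[0,T]$ are encoded in
its \emph{empirical process}, the law of the trajectory seen from a
uniformly chosen time. Bertini, Gabrielli and Landim \cite[Thm.~2.2]{bgl}
showed that, for small $\epsilon$ and large $T$, the empirical process is
close to a stationary law $P$ with probability roughly
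$\exp\{-T\ms I(P)/\epsilon\}$, where $\ms I(P)$ is the mean
Freidlin--Wentzell action of $P$ in a unit time interval.

Their proof treats the two orders of the limits separately. One half
starts from the Freidlin--Wentzell theorem \cite{fw}, the other from the
level three theorem of Donsker and Varadhan \cite{dv}, and each requires
the $\Gamma$-convergence of the corresponding rate functions. The second
half also needs upper and lower estimates on the tails of the invariant
measure. The simultaneous limit $(\epsilon,T)\to(0,\infty)$ is left open
there.

We instead estimate the probabilities directly, at fixed $\epsilon$ and
$T$. For the upper bound, we condition the process on the event under
study. This only changes the drift, and the mean action of the new drift
is at most the exponential cost of the event. We then select \emph{one}
trajectory in the event which is no worse than average, and pass to the
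limit in its empirical process. For the lower bound, we glue independent
samples of $P$ into a periodic path and ask the process to stay in a tube
around it. Following the path costs its action divided by $\epsilon$,
while keeping the noise inside the tube costs only $O(\epsilon T)$. The
goodness of $\ms I$ is a by-product of the two arguments. The tools are
It\^o calculus, basic facts on weak convergence, and the law of large
numbers. Neither of the two large deviation theorems above is used, and
there is no need for the invariant measure, exponential tightness, or the
ergodic decomposition.

The closest result on the simultaneous limit that we know of is due to
Budhiraja and Zoubouloglou \cite{bz}. It concerns the occupation measure,
for gradient drifts with a single, globally stable equilibrium, and has
been extended to infinite dimensions by Budhiraja and Cerrai \cite{bc}.
Those papers use the weak convergence method of Bou\'e and Dupuis
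\cite{bd}, and our upper bound is in the same spirit.

The individual devices used below are classical. Conditioning on the rare
event goes back at least to Csisz\'ar \cite{cs}, and the drift of the
conditioned process is F\"ollmer's \cite{fo}, see also
\cite[Thm.~2]{le}. The reduction of the lower bound to periodic paths is
the one in \cite{bgl,bgl2}, and is related to Ma\~n\'e's holonomic
measures \cite{ma}; we obtain it by the familiar method of independent
blocks. The tube estimate combines the change of measure of \cite{fw}
with a barrier of the kind used by Krylov and Safonov \cite{ks}.

\section{Notation and main result}
\label{s:main}

Consider the generator
\begin{equation*}
L_\epsilon f=\epsilon\tr(aD^2f)+b\cdot\nabla f,
\qquad b=-a\nabla V+c .
\end{equation*}
The hypotheses, in force throughout, are those of \cite{bgl}.

\begin{assumption}$~$
\label{ass}
\begin{itemize}
\item[(i)] The function $V\colon\bb R^n\to[0,\infty)$ is $C^2$. For some
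$\epsilon_0>0$, both $\nabla V(x)\cdot x/|x|$ and
$[\nabla V\cdot a\nabla V-\epsilon_0\tr(aD^2V)](x)$ tend to $+\infty$ as
$|x|\to\infty$.
\item[(ii)] The vector field $c$ is $C^1$, the field of symmetric
matrices $a$ is $C^2$, and both are bounded together with their
derivatives.
\item[(iii)] For some $\lambda>0$ and all $x,z\in\bb R^n$ we have
$z\cdot a(x)z\ge\lambda|z|^2$.
\end{itemize}
\end{assumption}

We always take $0<\epsilon\le\epsilon_0/2$. The letter $C$ stands for
positive constants, which may change from line to line and never depend
on $\epsilon$ or $T$. By (i), $V$ and $|\nabla V|$ diverge at infinity,
and for some $\kappa>0$
\begin{equation}
\label{lyap0}
L_\epsilon V\le-\tfrac12\nabla V\cdot a\nabla V+c\cdot\nabla V+C
\le-\kappa|\nabla V|^2+C .
\end{equation}
Set $\sigma:=a^{1/2}$. The coefficients of \eqref{sde} are locally
Lipschitz and \eqref{lyap0} excludes explosion, so \eqref{sde} has a
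unique strong solution $\xi$. We realize it on a probability space
$(\Omega,\bb P)$ whose filtration $(\mc F_t)$ is generated by $w$, and
call $\bb P^\epsilon_x$ its law.

The Lagrangian of \eqref{sde} is
\begin{equation*}
\mc L(x,v):=\tfrac14\,[v-b(x)]\cdot a(x)^{-1}[v-b(x)]
=\tfrac14\,\big|\sigma(x)^{-1}[v-b(x)]\big|^2 .
\end{equation*}
Since $|v-b|^2\le C\mc L$ and $|b|\le C(1+|\nabla V|)$, we have
$(v-b)\cdot\nabla V\le\frac\kappa2|\nabla V|^2+C\mc L$ and
$|v|^2\le C(1+|\nabla V|^2+\mc L)$. Thus \eqref{lyap0} gives $\gamma>0$
such that, for all $(x,v)$,
\begin{equation}
\label{lyap}
\epsilon\tr(aD^2V)+v\cdot\nabla V
\le-\gamma\big(|\nabla V|^2+|v|^2\big)+C(1+\mc L).
\end{equation}

Let $\mc D:=D(\bb R;\bb R^n)$ be the Skorokhod space, on which the shifts
$(\theta_tX)_s:=X_{t+s}$ are continuous. Its topology is induced by
$d:=\int_0^\infty e^{-\ell}(1\wedge d_\ell)\,d\ell$, where $d_\ell$ is the
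Skorokhod distance between the restrictions to $[-\ell,\ell]$. Note that
$d\le1$ and
\begin{equation}
\label{metric}
d(X,Y)\le\sup_{|s|\le\ell}|X_s-Y_s|+e^{-\ell},\qquad\ell>0 .
\end{equation}
Weak convergence of probabilities on $\mc D$ is metrized by
$\|P-Q\|:=\sup_f|\int f\,dP-\int f\,dQ|$, where $f$ ranges over the
$1$-Lipschitz functions from $\mc D$ to $[0,1]$. The shift invariant
probabilities form a closed subset $\ms P_\theta$.

For $X\in C([0,T];\bb R^n)$, let $X^T\in\mc D$ be the $T$-periodic path
that agrees with $X$ on $[0,T)$. The empirical process of $X$ is
\begin{equation*}
R_T(X):=\Pi_T(X^T)\in\ms P_\theta,\qquad\text{where}\quad
\Pi_T(Y):=\frac1T\int_0^T\delta_{\theta_tY}\,dt,\quad Y\in\mc D .
\end{equation*}
By \eqref{metric}, the map $R_T$ is continuous. By periodicity, the
opposite sign convention for $\theta_t$, used in \cite{bgl}, gives the
same map.

Let $H_1([0,T])$ be the space of absolutely continuous paths with square
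integrable derivative. The action and the rate function are
\begin{equation*}
I_{[0,T]}(X):=\int_0^T\mc L(X_t,\dot X_t)\,dt,
\qquad
\ms I(P):=\int I_{[0,1]}\,dP,\quad P\in\ms P_\theta,
\end{equation*}
where $I_{[0,T]}(X):=+\infty$ if the restriction of $X$ to $[0,T]$ is not
in $H_1([0,T])$.

\begin{theorem}
\label{t:main}
For every compact $K\subset\bb R^n$, closed $\mc C\subset\ms P_\theta$,
and open $\mc A\subset\ms P_\theta$,
\begin{align}
\label{ub}
\varlimsup_{(\epsilon,T)\to(0,\infty)}\ \sup_{x\in K}\,
\frac\epsilon T\log\bb P^\epsilon_x(R_T\in\mc C)
&\le-\inf_{\mc C}\ms I,\\
\label{lb}
\varliminf_{(\epsilon,T)\to(0,\infty)}\ \inf_{x\in K}\,
\frac\epsilon T\log\bb P^\epsilon_x(R_T\in\mc A)
&\ge-\inf_{\mc A}\ms I .
\end{align}
The functional $\ms I$ is affine and has compact sublevel sets.
\end{theorem}

The upper limit in \eqref{ub} means
$\inf_{N}\sup_{\epsilon<1/N,\,T>N}$, so it dominates both iterated upper
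limits. Likewise, the lower limit in \eqref{lb} is dominated by both
iterated lower limits. Theorem~\ref{t:main} therefore contains
\cite[Thm.~2.2]{bgl}. That $\ms I$ is affine is clear from its
definition. The other three assertions are proved in the next three
sections.

\section{Upper bound by conditioning}
\label{s:upper}

The upper bound rests on the following statement, which applies to
arbitrary events.

\begin{proposition}
\label{p:select}
Let $h\ge0$, $\epsilon_k\to0$, $T_k\to\infty$, and let $\{x_k\}$ be
bounded. Suppose that the Borel sets $B_k\subset C([0,T_k];\bb R^n)$
satisfy $\bb P^{\epsilon_k}_{x_k}(B_k)\ge e^{-hT_k/\epsilon_k}$. Then for
each $\eta>0$ there are paths $X^k\in B_k$ such that $\{R_{T_k}(X^k)\}$
has a cluster point $P\in\ms P_\theta$ with $\ms I(P)\le h+\eta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} (upper bound)]
If \eqref{ub} fails, the hypothesis of Proposition~\ref{p:select} holds
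along some sequence, with $B_k=\{R_{T_k}\in\mc C\}$ and some
$h<\inf_{\mc C}\ms I$. Since $\mc C$ is closed, it contains the cluster
point $P$. Hence $\inf_{\mc C}\ms I\le h+\eta$ for all $\eta>0$, a
contradiction.
\end{proof}

The paths $X^k$ are supplied by the next lemma, each with an approximate
velocity. For $X\in C([0,T];\bb R^n)$ and a $T$-periodic
$v\in L^2_{\rm loc}(\bb R;\bb R^n)$, set
\begin{align*}
\omega_t(X,v)&:=1\wedge\sup_{0\le s\le1}
\Big|X^T_{t+s}-X^T_t-\int_t^{t+s}v_r\,dr\Big|,\\
\mc E(X,v)&:=\frac1T\int_0^T\Big[|\nabla V(X_t)|^2+|v_t|^2
+\frac{\omega_t(X,v)}{\sqrt\epsilon+T^{-1}}\Big]dt .
\end{align*}

\begin{lemma}
\label{l:cond}
Given $h\ge0$ and a compact $K\subset\bb R^n$, there is $C_1>0$ with the
following property. If $x\in K$, $T\ge1$, $\eta>0$, and
$\bb P^\epsilon_x(B)\ge e^{-hT/\epsilon}$, then some pair $(X,v)$ with
$X\in B$ satisfies
\begin{equation}
\label{select}
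\frac1T\int_0^T\mc L(X_t,v_t)\,dt+\frac\eta{C_1}\,\mc E(X,v)\le h+\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bb Q:=\bb P(\,\cdot\,|\,\xi\in B)$. Its density $F_t$ on $\mc F_t$
is a martingale bounded by $e^{hT/\epsilon}$, and by the martingale
representation theorem $F_t=1+\int_0^t\phi_s\cdot dw_s$. Girsanov's
theorem for absolutely continuous measures \cite[Thm.~6.2]{ls} states
that, under $\bb Q$, the process $F$ does not vanish and
$\tilde w_t:=w_t-\int_0^tu_s\,ds$, with $u:=\phi/F$, is a Brownian
motion. By It\^o's formula, $\bb Q$-a.s.,
\begin{equation*}
\int_0^tu_s\cdot d\tilde w_s+\frac12\int_0^t|u_s|^2ds=\log F_t
\le\frac{hT}\epsilon,\qquad t\le T .
\end{equation*}
Localizing the stochastic integral and taking expectations, we get by
monotone convergence
$\frac\epsilon2\,\bb E_{\bb Q}\int_0^T|u_t|^2dt\le hT$. Put
$v_t:=b(\xi_t)+\sqrt{2\epsilon}\,\sigma(\xi_t)u_t$ on $[0,T)$ and extend
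it periodically. On $[0,T)$ we have
$\mc L(\xi_t,v_t)=\frac\epsilon2|u_t|^2$, so that
\begin{equation}
\label{cond}
d\xi_t=v_t\,dt+\sqrt{2\epsilon}\,\sigma(\xi_t)\,d\tilde w_t,
\qquad
\bb E_{\bb Q}\,\frac1T\int_0^T\mc L(\xi_t,v_t)\,dt\le h .
\end{equation}

Apply It\^o's formula to $V(\xi_t)$, stopped on leaving a ball, and let
the radius diverge. By \eqref{lyap}, \eqref{cond}, and $V\ge0$,
\begin{equation*}
\gamma\,\bb E_{\bb Q}\int_0^T\big[|\nabla V(\xi_t)|^2+|v_t|^2\big]dt
\le V(x)+C(1+h)T .
\end{equation*}
Since $\sigma$ is bounded, \eqref{cond} and Doob's inequality give
$\bb E_{\bb Q}\,\omega_t(\xi,v)\le C\sqrt\epsilon$ for $0\le t<T-1$. On
the remaining unit interval $\omega_t\le1$. Altogether
$\bb E_{\bb Q}\,\mc E(\xi,v)\le C_1$, where $C_1$ depends only on $h$,
$K$, and the coefficients.

Thus the left-hand side of \eqref{select}, evaluated at $(\xi,v)$, has
$\bb Q$-mean at most $h+\eta$. It is therefore at most $h+\eta$ with
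positive $\bb Q$-probability. As $\bb Q(\xi\in B)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:select}]
We may assume $T_k\ge1$. Let $(X^k,v^k)$ be the deterministic pair that
Lemma~\ref{l:cond} associates to $B_k$. Take $U_k$ uniform on $[0,T_k]$
and define the random paths
\begin{equation*}
Y^k:=\theta_{U_k}(X^k)^{T_k},\qquad
Z^k_s:=Y^k_0+\int_0^sv^k_{U_k+r}\,dr,\quad s\in\bb R .
\end{equation*}
The law of $Y^k$ is $R_{T_k}(X^k)$. For each $s$, the time $U_k+s$ is
uniform modulo $T_k$. Hence \eqref{select} yields
\begin{equation}
\label{action}
\bb E\int_0^1\mc L(Y^k_s,\dot Z^k_s)\,ds\le h+\eta
\end{equation}
and, for all $\ell\in\bb N$, with $C$ independent of $k$ and $\ell$,
\begin{gather}
\label{tight}
\bb E\,|\nabla V(Z^k_0)|^2+\bb E\int_{-\ell}^\ell|\dot Z^k_s|^2ds
\le C\ell,\\
\label{close}
\bb E\Big[1\wedge\sup_{|s|\le\ell}|Y^k_s-Z^k_s|\Big]
\le2\sum_{j=-\ell}^{\ell-1}\bb E\,\omega_{U_k+j}(X^k,v^k)
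\le C\ell\,\big(\sqrt{\epsilon_k}+T_k^{-1}\big).
\end{gather}

Since $|\nabla V|$ diverges at infinity, \eqref{tight} and the
Arzel\`a--Ascoli theorem show that $\{Z^k\}$ is tight in
$C(\bb R;\bb R^n)$. Pass to a subsequence along which it converges in
law, say to $Z$. By \eqref{close} and \eqref{metric}, $(Y^k,Z^k)$
converges in law to $(Z,Z)$ in $\mc D\times C(\bb R;\bb R^n)$. In
particular, $R_{T_k}(X^k)$ converges to the law $P$ of $Z$, and
$P\in\ms P_\theta$.

By Skorokhod's representation theorem, we may assume that
$(Y^k,Z^k)\to(Z,Z)$ almost surely. As $Z$ is continuous, the convergence
is uniform on $[0,1]$. Then, almost surely,
\begin{equation*}
I_{[0,1]}(Z)\le\varliminf_k\int_0^1\mc L(Y^k_s,\dot Z^k_s)\,ds .
\end{equation*}
Indeed, suppose that the lower limit is finite. Along a subsequence
attaining it, $\dot Z^k$ is bounded in $L^2([0,1])$, so
$Z\in H_1([0,1])$ and $\dot Z^k\to\dot Z$ weakly. Consequently
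$\sigma(Y^k)^{-1}[\dot Z^k-b(Y^k)]\to\sigma(Z)^{-1}[\dot Z-b(Z)]$ weakly,
and the $L^2$ norm is weakly lower semicontinuous. Fatou's lemma and
\eqref{action} now give $\ms I(P)\le h+\eta$.
\end{proof}

\section{Lower bound along periodic paths}
\label{s:lower}

We first note that nearby paths have nearby time averages. If
$X,Y\in\mc D$ satisfy $|X_t-Y_t|\le\delta$ for $1\le t\le T-1$, then
\begin{equation}
\label{compare}
\|\Pi_T(X)-\Pi_T(Y)\|\le\delta+\beta(T),\qquad
\beta(T):=\inf_{\ell>0}\Big\{e^{-\ell}+\frac{2(\ell+1)}T\Big\}.
\end{equation}
Indeed, by \eqref{metric}, $d(\theta_tX,\theta_tY)$ is at most
$\delta+e^{-\ell}$ for $\ell+1\le t\le T-\ell-1$, and it is at most $1$
for all $t$. Clearly $\beta(T)\to0$ as $T\to\infty$.

The first of the following two lemmas provides a path to follow. The
second bounds the cost of following it.

\begin{lemma}
\label{l:periodic}
Let $P\in\ms P_\theta$ with $\ms I(P)<\infty$, and let $\eta>0$. There is
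a periodic path $Y\in C(\bb R;\bb R^n)$ with $Y_0=0$ such that, for all
large $T$,
\begin{equation*}
\|\Pi_T(Y)-P\|\le\eta,\qquad\frac1T\,I_{[0,T]}(Y)\le\ms I(P)+\eta .
\end{equation*}
\end{lemma}

\begin{lemma}
\label{l:tube}
Given $\rho,\eta>0$, there are $\delta\in(0,\eta]$ and $C_2>0$ such that,
for all $\epsilon$ and $T$ and all $Y\in H_1([0,T])$ with
$\sup_t|Y_t|\le\rho$,
\begin{equation*}
\epsilon\log\bb P^\epsilon_{Y_0}\Big(\sup_{t\le T}|X_t-Y_t|<\delta\Big)
\ge-(1+\eta)^2\big[I_{[0,T]}(Y)+\eta T\big]-C_2\,\epsilon^2T .
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main} (lower bound)]
Let $P\in\mc A$ with $\ms I(P)<\infty$. Take $\eta$ so small that $\mc A$
contains every $Q\in\ms P_\theta$ with $\|Q-P\|\le3\eta$, and let $Y$ be
given by Lemma~\ref{l:periodic}. For $x\in K$ and $t\ge0$ put
$Y^x_t:=Y_t+(1-t)^+x$. This path starts at $x$ and equals $Y$ after time
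$1$. For some $\rho$ and $C$ independent of $x\in K$, it is bounded by
$\rho$ and satisfies $I_{[0,T]}(Y^x)\le I_{[0,T]}(Y)+C$.

Let $\delta$ be given by Lemma~\ref{l:tube}. For all large $T$, by
\eqref{compare}, the inequality $\sup_{t\le T}|X_t-Y^x_t|<\delta$ implies
$\|R_T(X)-P\|\le\delta+\beta(T)+\eta\le3\eta$. For these $T$ and every
$\epsilon$ we thus have
\begin{equation*}
\inf_{x\in K}\frac\epsilon T\log\bb P^\epsilon_x(R_T\in\mc A)
\ge-(1+\eta)^2\Big[\ms I(P)+2\eta+\frac CT\Big]-C_2\,\epsilon^2 .
\end{equation*}
Let $(\epsilon,T)\to(0,\infty)$, then $\eta\to0$, and optimize over $P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:periodic}]
By stationarity, $P$-almost every $X$ is in $H_1$ on each bounded
interval. Fix an integer $S>2$. We turn $X$ into a loop
$\hat X\colon[0,S]\to\bb R^n$ with $\hat X_0=\hat X_S=0$, by keeping $X$
on $[1,S-1]$ and interpolating linearly on $[0,1]$ and $[S-1,S]$. If the
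total action of these two segments exceeds $\sqrt S$, we call $X$
\emph{bad} and set $\hat X\equiv0$ instead.

The actions of the two segments are finite functions of $X_1$ and of
$X_{S-1}$ respectively, and their laws do not depend on $S$. Hence
$p_S:=P(X\text{ is bad})\to0$ as $S\to\infty$. Moreover, by stationarity,
\begin{equation}
\label{loop}
\frac1S\int I_{[0,S]}(\hat X)\,dP(X)
\le\ms I(P)+S^{-1/2}+p_S\,\mc L(0,0).
\end{equation}
Choose $S$ so large that the right-hand side is less than
$\ms I(P)+\eta$ and $\beta(S)+p_S<\eta$.

Let $X^1,X^2,\dots$ be independent with law $P$, and let $Y^N$ be the
$NS$-periodic path that runs through $\hat X^1,\dots,\hat X^N$ in turn.
By \eqref{compare}, applied with $\delta=0$ to each block that is not
bad,
\begin{equation*}
\Big\|\Pi_{NS}(Y^N)-\frac1N\sum_{i=1}^N\Pi_S(X^i)\Big\|
\le\beta(S)+\frac1N\,\#\{i\le N\colon X^i\text{ is bad}\}.
\end{equation*}
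Now let $N\to\infty$ and use the strong law of large numbers. Almost
surely, the fraction of bad blocks tends to $p_S$, and
$(NS)^{-1}I_{[0,NS]}(Y^N)$ tends to the left-hand side of \eqref{loop}.
Each $\Pi_S(X^i)$ has mean $P$, so testing against a countable
convergence determining family shows that also
$N^{-1}\sum_i\Pi_S(X^i)\to P$ almost surely.

For some realization and some $N$, the path $Y:=Y^N$ therefore satisfies
both required inequalities strictly at $T=NS$. By periodicity, $\Pi_T(Y)$
and $T^{-1}I_{[0,T]}(Y)$ converge, as $T\to\infty$, to their values at
$T=NS$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tube}]
Set $p:=1+\eta$. We have
\begin{equation*}
\mc L(x,v)^{1/2}\le\|\sigma(x)^{-1}\sigma(y)\|_{\rm op}\,
\mc L(y,v)^{1/2}+C|b(x)-b(y)| .
\end{equation*}
By uniform continuity on compact sets, there is thus $\delta\in(0,\eta]$
such that $\mc L(x,v)\le p\,[\mc L(y,v)+\eta]$ for all $v$, whenever
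$|y|\le\rho$ and $|x-y|\le\delta$.

Let $\xi$ start at $Y_0$, and define, with $\inf\emptyset=\infty$,
\begin{equation*}
\tau:=\inf\{t\le T\colon|\xi_t-Y_t|\ge\delta\},\qquad
u_t:=\frac{\mathbf 1_{\{t<\tau\}}}{\sqrt{2\epsilon}}\,
\sigma(\xi_t)^{-1}\big[\dot Y_t-b(\xi_t)\big].
\end{equation*}
We must bound $\bb P(\tau>T)$ from below. The choice of $\delta$ gives
the deterministic bound
\begin{equation*}
\frac\epsilon2\int_0^T|u_t|^2dt
=\int_0^{T\wedge\tau}\mc L(\xi_t,\dot Y_t)\,dt
\le J:=p\,\big[I_{[0,T]}(Y)+\eta T\big].
\end{equation*}
Hence $F:=\exp\{\int_0^Tu_t\cdot dw_t-\frac12\int_0^T|u_t|^2dt\}$ is the
density of a probability $\bb Q$. The same exponential with $pu$ in place
of $u$ also has mean one, so $\bb E\,F^p\le e^{p(p-1)J/\epsilon}$.
H\"older's inequality,
$\bb Q(\tau>T)\le(\bb E\,F^p)^{1/p}\,\bb P(\tau>T)^{\eta/p}$, then yields
\begin{equation}
\label{holder}
\epsilon\log\bb P(\tau>T)
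\ge-pJ+\frac p\eta\,\epsilon\log\bb Q(\tau>T).
\end{equation}

The process $\zeta_t:=\delta^{-1}(\xi-Y)_{t\wedge\tau}$ starts at $0$ and
stays in the closed unit ball. By Girsanov's theorem,
$d\zeta_t=\mathbf 1_{\{t<\tau\}}\,\delta^{-1}\sqrt{2\epsilon}\,
\sigma(\xi_t)\,d\tilde w_t$ for a $\bb Q$-Brownian motion $\tilde w$. For
$|z|\le1$ let $m:=1-|z|^2$ and $\varphi(z):=m^2$. For every $x$,
\begin{equation*}
\tr\big(a(x)D^2\varphi(z)\big)=8\,z\cdot a(x)z-4m\tr a(x)
\ge8\lambda-Cm\ge-C_3\,\varphi(z),
\end{equation*}
with $C_3:=C^2/(32\lambda)$. By It\^o's formula,
$e^{C_3\epsilon t/\delta^2}\varphi(\zeta_t)$ is a bounded
$\bb Q$-submartingale on $[0,T]$. Since $\varphi\le1=\varphi(0)$ and
$\varphi$ vanishes on the unit sphere,
\begin{equation*}
\bb Q(\tau>T)\ge\bb E_{\bb Q}\,\varphi(\zeta_T)
\ge e^{-C_3\epsilon T/\delta^2}.
\end{equation*}
Inserting this in \eqref{holder} proves the lemma with
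$C_2=pC_3/(\eta\delta^2)$.
\end{proof}

\section{Goodness of the rate function}
\label{s:good}

Goodness is often deduced from the lower bound and exponential tightness,
see \cite[Lemma~1.2.18]{dz}. Here Proposition~\ref{p:select} takes the
place of the latter.

\begin{proof}[Proof of Theorem~\ref{t:main} (compact sublevel sets)]
Let $\{P_k\}\subset\ms P_\theta$ satisfy $\ms I(P_k)\le h$, and let
$\eta>0$. By \eqref{lb}, for each $k$ we can choose $\epsilon_k\le1/k$
and $T_k\ge k$ such that
\begin{equation*}
\bb P^{\epsilon_k}_0\big(\|R_{T_k}-P_k\|<1/k\big)
\ge e^{-(h+\eta)T_k/\epsilon_k}.
\end{equation*}
Proposition~\ref{p:select}, applied to these events, shows that
$\{P_k\}$ has a cluster point $P$ with $\ms I(P)\le h+2\eta$. Now repeat
the argument, with $\eta$ arbitrarily small, for a subsequence converging
to $P$. Its only cluster point is $P$, so $\ms I(P)\le h$. Hence
$\{\ms I\le h\}$ is compact.
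\end{proof}

\begin{thebibliography}{99}

\bibitem{bgl}
L.~Bertini, D.~Gabrielli, C.~Landim,
\emph{Large deviations for diffusions: Donsker--Varadhan meet
Freidlin--Wentzell}. arXiv:2211.02593 (2022).

\bibitem{bgl2}
L.~Bertini, D.~Gabrielli, C.~Landim,
\emph{Concurrent Donsker--Varadhan and hydrodynamical large deviations}.
Ann. Probab. \textbf{51} (2023), 1298--1341.

\bibitem{bd}
M.~Bou\'e, P.~Dupuis,
\emph{A variational representation for certain functionals of Brownian
motion}. Ann. Probab. \textbf{26} (1998), 1641--1659.

\bibitem{bc}
A.~Budhiraja, S.~Cerrai,
\emph{Large deviations for long-time occupation measures of stochastic
evolution equations with small, asymptotically rough noise}.
arXiv:2607.17255 (2026).

\bibitem{bz}
A.~Budhiraja, P.~Zoubouloglou,
\emph{Large deviations for small noise diffusions over long time}.
Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024), 1--63.

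\bibitem{cs}
I.~Csisz\'ar,
\emph{Sanov property, generalized $I$-projection and a conditional limit
theorem}. Ann. Probab. \textbf{12} (1984), 768--793.

\bibitem{dz}
A.~Dembo, O.~Zeitouni,
\emph{Large deviations techniques and applications}.
Second edition, Springer, 1998.

\bibitem{dv}
M.~D.~Donsker, S.~R.~S.~Varadhan,
\emph{Asymptotic evaluation of certain Markov process expectations for
large time.~IV}. Comm. Pure Appl. Math. \textbf{36} (1983), 183--212.

\bibitem{fo}
H.~F\"ollmer,
\emph{An entropy approach to the time reversal of diffusion processes}.
In: Stochastic differential systems, Lecture Notes in Control and Inform.
Sci. \textbf{69}, Springer, 1985, 156--163.

\bibitem{fw}
M.~I.~Freidlin, A.~D.~Wentzell,
\emph{Random perturbations of dynamical systems}.
Third edition, Springer, 2012.

\bibitem{ks}
N.~V.~Krylov, M.~V.~Safonov,
\emph{A certain property of solutions of parabolic equations with
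measurable coefficients}. Math. USSR Izv. \textbf{16} (1981), 151--164.

\bibitem{le}
J.~Lehec,
\emph{Representation formula for the entropy and functional
inequalities}. Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49}
(2013), 885--899.

\bibitem{ls}
R.~S.~Liptser, A.~N.~Shiryaev,
\emph{Statistics of random processes.~I}.
Second edition, Springer, 2001.

\bibitem{ma}
R.~Ma\~n\'e,
\emph{Generic properties and problems of minimizing measures of
Lagrangian systems}. Nonlinearity \textbf{9} (1996), 273--310.

\end{thebibliography}

\end{document}
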